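\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\et}{\eta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\rh}{\rho}
\newcommand{\si}{\sigma}
\newcommand{\ta}{\tau}
\newcommand{\vh}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}

\title[Extension from open sets]
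{On the extension of ultradifferentiable functions from arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a geometric characterization of the bounded open subsets of $\R^n$ from which all ultradifferentiable
functions of a regular Roumieu class extend to $\R^n$, without loss or with a prescribed loss of regularity.
Nothing is assumed about the dimension, the topology, or the boundary.
In particular, we determine all extension domains for the Gevrey classes.
The criterion is Whitney's regularity condition with the length of curves replaced by a generalized variation.
We also determine the compact sets $E$ such that every Beurling ultradistribution supported in $E$
is a series of derivatives of measures on $E$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the following result.

\begin{theorem} \label{main}
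Let $\si$ be a regular weight function, let $\om$ be a non-quasianalytic concave weight function, and put
$\ka(t) := \int_1^\infty \om(tu)u^{-2}\,du$.
For any non-empty bounded open set $\Om \subseteq \R^n$ these two conditions are equivalent:
\begin{enumerate}
\item[(i)] Every $f \in \cB^{\{\si\}}(\Om)$ is the restriction of a function in $\cB^{\{\om\}}(\R^n)$.
\item[(ii)] For each $a>0$ there are $b,C>0$ such that $D_{a\si}(x,y) \le C\, \ps_{b\ka}(|x-y|)$ for all $x,y \in \Om$.
\end{enumerate}
\end{theorem}

The space $\cB^{\{\si\}}(\Om)$ consists of the smooth functions on $\Om$ whose derivatives obey the Roumieu bounds
uniformly in $\Om$; no Whitney condition is imposed. Condition (ii) is purely metric. For a weight function
$\ta(t) = o(t)$ and a continuous curve $\ga : [0,1] \to \R^n$ we set
\begin{gather*}
 \ps_\ta(r) := \inf_{t \ge 0} e^{rt - \ta(t)}, \qquad
 V_\ta(\ga) := \sup_{0 \le s_0 < \dots < s_N \le 1} \sum_{i=1}^N \ps_\ta(|\ga(s_i) - \ga(s_{i-1})|), \\
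 D_\ta(x,y) := \min\big\{1,\ \inf\{V_\ta(\ga) : \ga \text{ joins $x$ and $y$ in } \Om\}\big\}.
\end{gather*}
Thus $V_\ta$ is a generalized variation in the sense of Young \cite{Young38}.
We call $\si$ \emph{regular} if it is strong and there is $\La>1$ such that, for large $s$,
\begin{equation} \label{reg}
 \si(t) \ge \La \si(s) \quad \Longrightarrow \quad t\si'(t) \ge 2 s \si'(s),
\end{equation}
where $\si'$ is the right derivative. The Gevrey weights $t^{1/s}$ and the weights $\max\{0,\log t\}^s$, $s>1$, are regular.
So is every strong weight function with $2\si(t) \le \si(Ht) + H$ for some $H>1$, since then $t\si'(t)$ is comparable to $\si(t)$.
By \cite{BMM07} this covers the Denjoy--Carleman classes of all strongly regular sequences.
The standard definitions and the extension theorems that we quote are collected in the appendix.

The extension of Whitney ultrajets from compact sets was settled by Bonet, Braun, Meise, and Taylor \cite{BBMT91}
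and, with loss of regularity, by Chaumat and Chollet \cite{CC94} and Rainer and Schindl \cite{RS1,RS2}.
These theorems apply to a function on $\Om$ only after it is known to define a Whitney ultrajet on $\ol\Om$,
and that depends on the geometry of $\Om$.
The usual hypothesis goes back to Whitney \cite{Whitney34}: any $x,y\in\Om$ are joined in $\Om$ by a curve of length
at most $C|x-y|$, or at most $C|x-y|^{1/p}$ if a loss is accepted; see e.g.\ \cite[Lemma 2.11]{FNRS}.
For finite order of differentiability, Zobin showed that the first of these conditions is necessary for finitely connected planar
domains \cite{Zobin99}, but not in general \cite{Zobin98}.
We are not aware of an earlier necessary and sufficient condition for any non-quasianalytic class.

Theorem \ref{main} rests on a two-sided estimate for flat functions. Let $\Phi_\ta(x,y)$ be the supremum of $|f(y)|$
over all $f \in C^\infty(\Om)$ that are flat at $x$ and satisfy $\|f\|_{\ta,\Om} \le 1$ (see \eqref{norm}).

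\begin{theorem} \label{twosided}
Let $\si$ be a regular weight function. There exist $L = L(n,\si) \ge 1$ and, for each $a>0$, a constant $C = C(n,\si,a)$ such that
\[
 \Phi_{La\si}(x,y) \le C\, D_{a\si}(x,y) \quad \text{ and } \quad D_{La\si}(x,y) \le C\, \Phi_{a\si}(x,y)
\]
for all open $\Om \subseteq \R^n$ and all $x,y \in \Om$.
\end{theorem}

Both theorems are proved in Section \ref{sec:proof}. Let us spell out the case of the Gevrey classes $G^s := \cB^{\{t^{1/s}\}}$.
Let $\nu_\ga(r)$ be the maximal number of non-overlapping intervals $[u,v]$ with $|\ga(u) - \ga(v)| \ge r$.

\begin{corollary} \label{gevrey}
Let $1<s \le s'$ and let $\Om \subseteq \R^n$ be bounded and open. These conditions are equivalent:
\begin{enumerate}
\item[(i')] Every $f \in G^s(\Om)$ is the restriction of a function in $G^{s'}(\R^n)$.
\item[(ii')] For each $\ep>0$ there is $C>0$ such that any $x,y \in \Om$ with $|x-y| \le 1/C$ are joined by a curve $\ga$ in $\Om$ with
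\[
 \diam \ga \le C|x-y|^{\frac{s-1}{s'-1}} \quad \text{ and } \quad
 \nu_\ga(r) \le C \exp\big(\ep r^{-\frac1{s-1}}\big) \quad \text{for all } r>0.
\]
\end{enumerate}
\end{corollary}

So a Gevrey extension domain ($s=s'$) has \emph{bounded turning}: nearby points $x,y$ are joined by curves of diameter $O(|x-y|)$.
In Section \ref{sec:turning} we show that this property suffices for simply connected planar domains.
In general it does not, and the family of $G^s$ extension domains is strictly decreasing in $s$.
For compact sets, bounded turning characterizes the validity of the structure theorem for ultradistributions with measures
carried by the set (Theorem \ref{compact}).

Condition \eqref{reg} and the concavity of $\om$ are needed only for (ii) $\Rightarrow$ (i).
We make no claim about $C^\infty$, about non-strong $\si$, or about Beurling classes on open sets.

\section{Proof of Theorems \ref{main} and \ref{twosided}} \label{sec:proof}

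\subsection*{Preparations}
We have $\ps_\ta = e^{-\ta^\star}$ with $\ta^\star(r) := \sup_{t \ge 0} (\ta(t) - rt)$.
The function $\ps_\ta$ is increasing, $\ps_\ta \le 1$, and $\ps_\ta(0) = 0$. Directly from the definition, respectively by choosing $t = l/r$,
\begin{equation} \label{psi}
 \ps_{a\ta}(ar) = \ps_\ta(r)^a \quad (a>0), \qquad \ps_\ta(r) \le W^\ta_l\, \frac{(er)^l}{l!} \quad (l \ge 1),
\end{equation}
where $W^\ta_l := \sup_{t \ge 0} t^l e^{-\ta(t)}$. In particular, $\ps_\ta(r) = O(r^l)$ for all $l$. Clearly
\begin{equation} \label{Vlow}
 \ps_\ta(\diam \ga) \le V_\ta(\ga), \qquad \nu_\ga(r)\, \ps_\ta(r) \le V_\ta(\ga).
\end{equation}
If $\ga$ is the concatenation of $\ga_1,\dots,\ga_N$, then at most $N-1$ intervals of a partition contain a junction in their interior. Hence
\begin{equation} \label{concat}
 V_\ta(\ga) \le V_\ta(\ga_1) + \dots + V_\ta(\ga_N) + (N-1)\, \ps_\ta(\diam \ga).
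\end{equation}

Let $\si$ be regular. Since $\si$ is strong, there are $A \ge 1$ and $0<\theta<1$ such that
\begin{equation} \label{strong}
 \si(ut) \le A u^\theta \si(t) \quad \text{ for all $u \ge 1$ and all large $t$.}
\end{equation}
If we fix $u \ge 2Au^\theta$ and write $\si^\star(r/2) = \sup_t (\si(ut) - rut/2)$, we find
\begin{equation} \label{doubling}
 \si^\star(r/2) \le C \si^\star(r) + C \quad \text{ for all } r>0.
\end{equation}
Enlarging $\La$ in \eqref{reg}, we may assume that $\La \ge 3$ is an integer and $(\La/A)^{1/\theta} \ge 2\La$.
For $j \ge j_0$ we define $k_j$, $t_j$, $r_j$ by
\[
 k_j := \La^j = \si(t_j), \qquad r_j := \frac{k_j}{2t_j}.
\]
The index $j_0$ is large and will be increased finitely many times.
By \eqref{strong} we have $t_{j+1} \ge 2\La t_j$ and $\si(t) \le k_j + Ak_j(t/t_j)^\theta$ for all $t\ge0$.
With $B := \sup_{u \ge 0}(1 + Au^\theta - u/2)$ it follows that
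\begin{equation} \label{scales}
 r_{j+1} \le \frac{r_j}2, \qquad \frac{2r_j}{r_{j+1}} \le \frac{t_{j+1}}{t_j}, \qquad
 e^{-Bk_j} \le \ps_\si(r_j) \le e^{-k_j/2}.
\end{equation}
A constant is called \emph{structural} if it depends only on $n$, $A$, $\theta$, $\La$.
These four numbers do not change when $\si$ is replaced by $a\si$, whereas $j_0$ may.

The next lemma is a variant of the known optimal partitions of unity, cf.\ \cite{BBMT91}.
What we need is a bound for products taken across many scales.

\begin{lemma} \label{partition}
For $j \ge j_0$ there are a locally finite family $\cQ_j$ of open cubes of diameter $r_j$, with no point in more than $2^n$ of them,
and functions $0\le\vh_Q \in \cB^{(\si)}(\R^n)$ with compact support in $Q$ and $\sum_{Q \in \cQ_j} \vh_Q = 1$, such that
\[
 \|\vh_{Q_m} \vh_{Q_{m+1}} \cdots \vh_{Q_j}\|_{\si,\R^n} \le e^{B_1 k_j}
 \quad \text{ whenever $j_0 \le m \le j$ and $Q_i \in \cQ_i$.}
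\]
The constant $B_1$ is structural.
\end{lemma}

\begin{proof}
Fix $1<s<1/\theta$ and a Gevrey function $\chi \ge 0$ of order $s$ with compact support in $(-\frac12,\frac12)^n$ and $\int \chi = 1$.
Then $|\hat\chi(v)| \le Ce^{-c|v|^{1/s}}$. Put $\ell_i := r_i/(2\sqrt n)$ and $h_i := \ell_i/k_i = 1/(4\sqrt n\, t_i)$.
Let $\cQ_i$ consist of the open concentric doubles $Q$ of the cubes $Q'$ of a grid of mesh $\ell_i$.
Let $\vh_Q$ be the convolution of the indicator function of $Q'$ with $k_i$ copies of $h_i^{-n}\chi(\cdot/h_i)$.
Then $|\hat\vh_Q(\zeta)| \le \ell_i^n |\hat\chi(h_i\zeta)|^{k_i}$, and only the estimate requires an argument.

The norm $N(g) := (2\pi)^{-n}\int |\hat g(\zeta)| \exp(Ak_j(|\zeta|/t_j)^\theta)\,d\zeta$ is submultiplicative, because $t^\theta$ is subadditive.
Since $|\zeta|^l \le W^\si_l e^{\si(|\zeta|)}$, we have $\|g\|_{\si,\R^n} \le e^{k_j}N(g)$.
For $i \le j$, \eqref{strong} gives $k_jt_j^{-\theta} \le Ak_it_i^{-\theta}$. So for $Q \in \cQ_i$ the substitution $v = h_i\zeta$ yields
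\[
 N(\vh_Q) \le k_i^n \int \Big(|\hat\chi(v)| \exp\big(A^2(4\sqrt n\,|v|)^\theta\big)\Big)^{k_i} dv \le e^{B'k_i}
\]
with a structural $B'$, as the function in the outer parentheses is bounded and integrable.
Finally, $\sum_{i \le j} k_i \le 2k_j$.
\end{proof}

We also need the decay of flat functions on $\R^n$. The argument is classical.

\begin{lemma} \label{flat}
Let $\om$ be any non-quasianalytic weight function, $\ka$ as in Theorem \ref{main}, and $c := 1/(4\pi\sqrt n)$.
For each $R>0$ there is $C>0$ such that
$|F(y)| \le C\|F\|_{\om,\R^n}\, \ps_{c\ka}(|x-y|)$ if $F \in C^\infty(\R^n)$ is flat at $x$ and $|x-y| \le R$.
\end{lemma}

\begin{proof}
Let $\|F\|_{\om,\R^n} = 1$, $\de := \sum_i |y_i - x_i|>0$, and $g(s) := F(x + s(y-x)/\de)$. Then $|g^{(l)}| \le W^\om_l$.
Integration by parts shows that $G(z) := \int_0^\infty g(s)e^{-zs}ds$ satisfies $|z^lG(z)| \le W^\om_l$ for $\operatorname{Re} z \ge 1$ and all $l$.
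For large $t$ and $l = \lfloor t\om'(t)\rfloor$, convexity of $\om\circ\exp$ gives $W^\om_l \le t^{l+1}e^{-\om(t)}$.
Thus $|z^2G(z)| \le Ce^{-\om(|z|)/2}$ for $\operatorname{Re} z \ge 1$.
At $z = 1+t+iv$, $t>0$, Poisson's inequality gives
\[
 \log|z^2G(z)| \le \log C - \frac1{2\pi}\int_\R \frac{t\,\om(|v+u|)}{t^2+u^2}\,du \le \log C - \frac{\ka(t)}{4\pi};
\]
in the last step we kept only those $u$ with $|u| \ge t$ and $uv \ge 0$.
Laplace inversion along $\operatorname{Re} z = 1+t$ yields $|F(y)| = |g(\de)| \le Ce^{(1+t)\de - \ka(t)/(4\pi)}$.
Take the infimum over $t$ and use $\de \le \sqrt n\,|x-y|$ and \eqref{psi}.
\end{proof}

\subsection*{Proof of Theorem \ref{twosided}}
It is enough to treat $a=1$ with a structural $L$. Both inequalities persist if $L$ is increased.

$\bullet$ The first inequality is contained in the following substitute for Taylor's formula along non-rectifiable curves.
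The proof combines Young's passage from fine to coarse partitions \cite{Young38}
with Taylor polynomials whose degree depends on the scale, as in \cite{CC94,RS2}.

\begin{proposition} \label{upper}
There are a structural $L$ and a constant $C = C(n,\si)$ with the following property.
Let $\ga$ be a curve from $x$ to $y$ in an open set $U$, and let $f \in C^\infty(U)$ be flat at $x$ with $\|f\|_{L\si,U}<\infty$. Then
\[
 |f(y)| \le C\, \|f\|_{L\si,\ga}\, \min\{1,V_\si(\ga)\}.
\]
\end{proposition}

Note that the right-hand side involves the derivatives of $f$ only at the points of $\ga$.

\begin{proof}
Let $L \ge 2\La^2(n+3B+3)$, $M_l := W^{L\si}_l$, and $V := V_\si(\ga)$. We may assume $\|f\|_{L\si,\ga} = 1$.
Then $|f(y)| \le 1$, so we may also assume that $\ps_\si(r_{J+1}) \le V < \ps_\si(r_J)$ for some $J > j_0$.
By \eqref{Vlow}, $\diam\ga \le r_J$.
Cut $\ga$, or any subarc of it, each time the current piece reaches the diameter $r_j$.
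By \eqref{Vlow} and \eqref{scales} the number of pieces is at most
\begin{equation} \label{pieces}
 \nu_\ga(r_j) + 1 \le e^{(B+1)k_j}.
\end{equation}

For a polynomial $P$ put $|P|_{z,r} := \sum_\al |\p^\al P(z)|\, r^{|\al|}/\al!$. Then
\begin{equation} \label{polnorm}
 |P|_{z,r} \le |P|_{z',r+|z-z'|}, \qquad |P|_{z,ur} \le u^{\deg P}|P|_{z,r} \quad (u \ge 1).
\end{equation}
The function $\la(t) := t\si'(t)$ increases to $\infty$. Let $p_j := \lfloor L\la(t_j)/2\rfloor$, let $T^p_z$ denote Taylor expansion of degree $p$ at $z$, and set
\[
 E_j := \sup |T^{p_j}_zf - T^{p_j}_{z'}f|_{z,r_j}, \qquad
 G_j := \sum_{l=p_j+1}^{p_{j+1}+1} M_l\, \frac{(2nr_{j+1})^l}{l!}.
\]
The supremum is over the endpoints $z,z'$, in either order, of all subarcs of $\ga$ of diameter at most $r_j$.
Since $f$ is flat at $x$, we have $|f(y)| \le E_J$.

We claim that
\begin{equation} \label{recursion}
 E_j \le e^{(B+1)k_{j+1}} \Big(\frac{t_{j+1}}{t_j}\Big)^{p_j} (E_{j+1} + G_j).
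\end{equation}
Write $p = p_j$ and $q = p_{j+1}$. Cut a subarc from $z$ to $z'$ of diameter at most $r_j$ into pieces of diameter at most $r_{j+1}$.
If $v,v'$ are the endpoints of a piece, then
\[
 P := T^p_vf - T^p_{v'}f = T^p_v(T^q_vf - T^q_{v'}f) + T^p_v(T^q_{v'}f - T^p_{v'}f).
\]
The operator $T^p_v$ does not increase $|\cdot|_{v,r}$. So, by \eqref{polnorm},
\[
 |P|_{v,r_{j+1}} \le E_{j+1} + |T^q_{v'}f - T^p_{v'}f|_{v',2r_{j+1}} \le E_{j+1} + G_j.
\]
Moreover, $|P|_{z,r_j} \le |P|_{v,2r_j} \le (t_{j+1}/t_j)^p|P|_{v,r_{j+1}}$, by \eqref{polnorm} and \eqref{scales}.
Summing over the pieces and using \eqref{pieces} we obtain \eqref{recursion}.

Put $\Pi_j := \prod_{i=J}^j (t_{i+1}/t_i)^{p_i}$. Next we show
\begin{equation} \label{gain}
 \Pi_jG_j \le \exp(nk_{j+1} - Lk_{j-1}/2) \le e^{-3(B+1)k_{j+1}}, \quad j \ge J.
\end{equation}
Let $p_j < l \le p_{j+1}+1$. By \eqref{reg}, $L\la(t_{j-1}) \le L\la(t_j)/2 < l \le L\la(t_{j+1})$.
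Since $l\log t - L\si(t)$ is concave in $\log t$, we infer that $M_l = t^le^{-L\si(t)}$ for some $t \in [t_{j-1},t_{j+1}]$.
Let $p(u) := p_i$ for $t_i \le u<t_{i+1}$, $J \le i \le j$, and $p(u) := 0$ for $u<t_J$.
Using $p(u) \le L\la(u)/2$ for $u \le t$ and $p(u) \le l$ for $u \ge t$, we get
\[
 \log\Pi_j = \int_0^{t_{j+1}} p(u)\,\frac{du}u \le \frac L2\,\si(t) + l\log\frac{t_{j+1}}t.
\]
Hence $\Pi_jM_l \le t_{j+1}^l e^{-Lk_{j-1}/2}$. Since $2nr_{j+1}t_{j+1} = nk_{j+1}$, summation over $l$ gives \eqref{gain}.

For large $m$ the closed $r_{m+1}$-neighborhood of $\ga$ lies in $U$.
Then Taylor's formula on line segments bounds $E_{m+1}$ by $\|f\|_{L\si,U}$ times the last summand of $G_m$.
Iterating \eqref{recursion} and using $\sum_{i \le j}k_{i+1} \le 2k_{j+1}$ and \eqref{gain}, we arrive at
\[
 E_J \le \sum_{j=J}^m e^{-(B+1)k_{j+1}} + \|f\|_{L\si,U}\, e^{-(B+1)k_{m+1}}.
\]
Letting $m \to \infty$ we conclude that $|f(y)| \le e^{-Bk_{J+1}} \le \ps_\si(r_{J+1}) \le V$.
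\end{proof}

$\bullet$ For the second inequality we must construct a function from the mere absence of good curves.
Mollification is not available inside an arbitrary open set.
Instead we localize to smaller and smaller cubes and flatten the coefficients at each step by McShane's infimal convolution \cite{McShane34}.
Near every point of $\Om$ the coefficients become constant after finitely many steps.

\begin{proposition} \label{lower}
There are a structural $L$ and a constant $C = C(n,\si)$ such that $D_{L\si}(x,y) \le C\,\Phi_\si(x,y)$ for all open $\Om$ and all $x,y \in \Om$.
\end{proposition}

\begin{proof}
Put $L_1 := 2\La^2(B_1+n+1)$, $L := 2L_1$, $\ta := L_1\si$, and
\[
 \ep_j := e^{-L_1k_j/2}, \qquad \et_j := \ep_{j-1}, \qquad N_j := \lceil \et_j/\et_{j+1}\rceil.
\]
Then $\ps_\ta \le \ps_\si^{L_1}$ by \eqref{psi}, and so $\ps_\ta(r_j) \le \ep_j$.
Furthermore, $\et_j/\et_{j+1} \ge 2$ and $\ep_j/\ep_{j+1} = (\et_j/\et_{j+1})^\La \ge 2N_j$.
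Call a curve $\ga$ a \emph{$j$-link} if $V_\ta(\ga) \le \ep_j$. For $j \ge j_0$ we have:
\begin{enumerate}
\item[(L1)] A concatenation of at most $N_j$ many $(j+1)$-links inside a cube of $\cQ_{j+1}$ is a $j$-link.
\item[(L2)] A line segment inside a cube of $\cQ_{j+1}$ is a $j$-link.
\end{enumerate}
Indeed, (L1) follows from \eqref{concat}. For (L2) note that $r_{j+1} \le 1$ and
$\ps_\ta(r) \le \ps_\si(r)\,\ps_\si(r_{j+1})^{L_1-1} \le r\ep_j$ for $r \le r_{j+1}$.
For $z,z' \in X \subseteq \Om$ let $d_{j,X}(z,z') \in \N\cup\{\infty\}$ be the least number of $j$-links in $X$ needed to join $z$ and $z'$.

Let $D := D_{2\ta}(x,y)>0$ and let $J \ge j_0$ be minimal with $3\ep_J<D$. Then $D \le C\et_J$.
The concatenation of two $J$-links has $V_{2\ta} \le 3\ep_J$, by \eqref{concat}, \eqref{Vlow}, and $\ps_{2\ta}(2r) \le \ps_\ta(r)$.
Therefore $d_{J,\Om}(x,y) \ge 3$.
It suffices to find $f \in C^\infty(\Om)$, flat at $x$, with $\|f\|_{\si,\Om} \le 4$ and $f(y) \ge \et_J$.

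\emph{The coefficients.}
A \emph{word of level $j \ge J$} is a tuple $w = (Q_{J+1},\dots,Q_j)$ with $Q_i \in \cQ_i$ such that
$\Om_w := \Om\cap Q_{J+1}\cap\dots\cap Q_j$ is non-empty. Put $\vh_w := \vh_{Q_{J+1}}\cdots\vh_{Q_j}$.
The empty word has level $J$, with $\Om_\emptyset = \Om$ and $\vh_\emptyset = 1$.
We define functions $u_w : \Om_w \to [0,\infty)$, not necessarily continuous, such that for $w$ of level $j$
\begin{equation} \label{inv}
 |u_w(z) - u_w(z')| \le \et_j \quad \text{ if $z$ and $z'$ are joined by a $j$-link in $\Om_w$.}
\end{equation}
Start with $u_\emptyset(z) := \et_J\min\{3,d_{J,\Om}(x,z)\}$.
Suppose that $u_w$ is defined and let $w' = (w,Q)$ be of level $j+1$.
If the oscillation of $u_w$ on $\Om_{w'}$ is at most $\et_j$, let $u_{w'}$ be the constant $\inf_{\Om_{w'}}u_w$. Otherwise put
\[
 u_{w'}(z) := \inf_{z' \in \Om_{w'}} \big(u_w(z') + \et_{j+1}\,d(z,z')\big), \qquad d := d_{j+1,\Om_{w'}}.
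\]
In both cases $u_{w'}$ satisfies \eqref{inv} at level $j+1$. By (L1) and \eqref{inv},
\[
 |u_w(z) - u_w(z')| \le \et_j\lceil d(z,z')/N_j\rceil \le \et_j + \et_{j+1}\,d(z,z'), \quad z,z' \in \Om_{w'}.
\]
So in both cases
\begin{equation} \label{step}
 u_w - \et_j \le u_{w'} \le u_w \quad \text{ on } \Om_{w'}.
\end{equation}
If $Q \subseteq \Om$, then $\Om_{w'}$ is convex, and (L2) and \eqref{inv} show that the first case occurs; so $u_{w'}$ is constant.
If $u_w$ is constant, then $u_{w'}$ is the same constant.

\emph{The function.}
On $\Om$ let $f_j := \sum_w \vh_wu_w$, where the sum is over the words of level $j$ and each term is zero outside $\Om_w$.
Let $z \in \Om$ and choose $m>J$ with $B(z,2r_m) \subseteq \Om$.
If $w$ has level $m$ and $\Om_w$ meets $B(z,r_m)$, then the last cube of $w$ lies in $\Om$, so $u_w$ is constant.
Hence on $B(z,r_m)$ all $f_j$ with $j \ge m$ coincide with one finite linear combination of the $\vh_w$.
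Thus $f := \lim f_j$ is smooth on $\Om$, and
\begin{equation} \label{jet}
 \p^\al f(z) = \sum_{\substack{w \text{ of level } m\\ z \in \Om_w}} u_w(z)\,\p^\al\vh_w(z).
\end{equation}
Since $\sum_Q \p^\al\vh_{(w,Q)}(z) = \p^\al\vh_w(z)$, we may telescope:
\[
 \p^\al f(z) = u_\emptyset(z)\,\p^\al\vh_\emptyset(z) + \sum_{j=J}^{m-1}\;
 \sum_{\substack{w' = (w,Q) \text{ of level } j+1\\ z \in \Om_{w'}}} (u_{w'}(z) - u_w(z))\,\p^\al\vh_{w'}(z).
\]
The inner sum has at most $2^{n(j+1)} \le e^{nk_{j+1}}$ terms. By \eqref{step}, Lemma \ref{partition}, and the choice of $L_1$,
\[
 \|f\|_{\si,\Om} \le 3\et_J + \sum_{j \ge J} e^{(n+B_1)k_{j+1}}\et_j \le 3 + \sum_{j \ge J} e^{-k_{j+1}} \le 4.
\]
We have $0 \le u_w(x) \le u_\emptyset(x) = 0$ whenever $x \in \Om_w$, so $f$ is flat at $x$ by \eqref{jet}.
Finally, $f(y)$ is a convex combination of numbers $u_w(y) \ge 3\et_J - \sum_{j \ge J}\et_j \ge \et_J$.
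\end{proof}

This proves Theorem \ref{twosided}.

\subsection*{Proof of Theorem \ref{main}}
We use twice a standard observation. Let $X$ be a Banach space of jets on some set, with continuous point evaluations,
each of which has an extension in $\cB^{\{\ta\}}(\R^n)$.
Then there are $b,C>0$ such that each element of the unit ball has an extension $F$ with $\|F\|_{b\ta,\R^n} \le C$.
Indeed, $X$ is the union of the projections of the Banach spaces
$\{(f,F) : F \text{ extends } f,\ \|f\|_X + \|F\|_{\ta/m,\R^n}<\infty\}$, $m\ge1$.
By Baire's theorem and the open mapping theorem, one of these projections is surjective and open.

$\bullet$ (i) $\Rightarrow$ (ii). Let $a>0$. By the observation, each $f$ with $\|f\|_{a\si/L,\Om} \le 1$ has an extension $F$ with $\|F\|_{b\om,\R^n} \le C$.
Lemma \ref{flat} for $b\om$ gives $\Phi_{a\si/L}(x,y) \le C\ps_{cb\ka}(|x-y|)$.
Now (ii) follows from the second inequality in Theorem \ref{twosided}.

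$\bullet$ (ii) $\Rightarrow$ (i). By (ii) and \eqref{Vlow}, $\ps_\si(r) \le C\ps_{b\ka}(r)$ for some $b$ and all small $r$.
Thus $b\ka(t_j) \le r_jt_j + \si^\star(r_j) + \log C = O(k_j)$, which implies $\ka(t) = O(\si(t))$.

Let $f \in \cB^{\{\si\}}(\Om)$. We apply (E1) of the appendix to a singleton, together with the observation.
It yields $a,C>0$ and, for each $x \in \Om$, a function $g_x$ with the same jet at $x$ as $f$ such that
$\|g_x\|_{2La\si,\R^n} \le C$ and $\|f\|_{2La\si,\Om} \le C$.
Each derivative $\p^\al(f-g_x)$ is flat at $x$, and $\|\p^\al(f-g_x)\|_{La\si,\Om} \le CW^{La\si}_{|\al|}$ by \eqref{W}.
The first inequality in Theorem \ref{twosided} and (ii) give
\begin{equation} \label{flatder}
 |\p^\al(f-g_x)(y)| \le C\,W^{b\ka}_{|\al|}\,\ps_{b\ka}(|x-y|), \quad x,y \in \Om,\ \al \in \N^n,
\end{equation}
where we decreased $b$ so that $W^{La\si} \le CW^{b\ka}$.
For $|\al| \le p$ the Taylor remainders satisfy $(R^p_xf)^\al(y) = \p^\al(f-g_x)(y) + (R^p_xg_x)^\al(y)$.
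Use \eqref{flatder}, \eqref{psi} with $l = p+1-|\al|$, and \eqref{W} for the first term, and Taylor's formula for the second.
With $\rh := \max\{e,n\}$ we obtain
\begin{equation} \label{whitney}
 |(R^p_xf)^\al(y)| \le C\rh^{p+1}\,W^{b\ka}_{p+1}\,\frac{|x-y|^{p+1-|\al|}}{(p+1-|\al|)!}, \quad x,y \in \Om.
\end{equation}
In particular, all derivatives of $f$ are Lipschitz. They extend continuously to $\ol\Om$ and form there a Whitney ultrajet of class $\cB^{\{\ka\}}$.
By the theorem of Rainer and Schindl, (E2) in the appendix, it has an extension in $\cB^{\{\om\}}(\R^n)$. \qed

\section{Extension domains and bounded turning} \label{sec:turning}

Throughout this section $\si$ is a regular weight function. We begin with a converse of \eqref{Vlow}.

\begin{lemma} \label{count}
For all $a,R>0$ there are $\ep,C>0$ such that every curve $\ga$ with $\diam\ga \le R$ satisfies
\[
 V_{a\si}(\ga) \le C\,\ps_\si(\diam\ga)^\ep\,\sup_{r>0}\,\nu_\ga(r)\,\ps_\si(r)^\ep.
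\]
The number $\ep$ does not depend on $R$, and for $a \ge 2$ we may take $\ep = a/3$.
\end{lemma}

\begin{proof}
By \eqref{psi} and \eqref{doubling}, $\ps_{a\si}(2r) = \ps_\si(2r/a)^a \le C\ps_\si(r)^{3\ep}$ for some $\ep>0$; if $a \ge 2$, this holds with $\ep = a/3$.
Let $d_i := 2^{-i}\diam\ga$. A partition has at most $\nu_\ga(d_i)$ increments of size in $(d_i,2d_i]$.
So $V_{a\si}(\ga) \le C\sum_{i \ge 1}\nu_\ga(d_i)\ps_\si(d_i)^{3\ep}$.
It remains to note that $\sum_i\ps_\si(2^{-i}R)^\ep<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gevrey}]
For $\si(t) = t^{1/s}$ we have $(a\si)^\star(r) = c_s\,a^{s/(s-1)}r^{-1/(s-1)}$ with $c_s>0$.
For $\om(t) = t^{1/s'}$ the function $\ka$ is a multiple of $\om$.
If (ii) holds, then sufficiently close points $x \ne y$ are joined by a curve with $V_{a\si}(\ga) \le \ps_{b\ka}(|x-y|)^{1/2} \le 1$.
For small $a$ this gives (ii'), by \eqref{Vlow}. Conversely, (ii') implies (ii) by Lemma \ref{count}.
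\end{proof}

Let $\de_\Om(x,y)$ be the infimum of the diameters of the curves joining $x$ and $y$ in $\Om$.

\begin{corollary} \label{planar}
Let $\Om \subseteq \R^2$ be a bounded simply connected domain. Then the conditions of Theorem \ref{main} hold if and only if there are $b,C>0$ with
\begin{equation} \label{turn}
 \ps_\si(\de_\Om(x,y)) \le C\,\ps_{b\ka}(|x-y|), \quad x,y \in \Om.
\end{equation}
In particular, all functions in $G^s(\Om)$ have extensions in $G^{s'}(\R^2)$ if and only if $\de_\Om(x,y) \le C|x-y|^{(s-1)/(s'-1)}$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{Vlow}. Assume \eqref{turn} and let $\ga$ be the hyperbolic geodesic from $x$ to $y$.
The Gehring--Hayman theorem \cite[Theorem 4.20]{Pommerenke92} states that a hyperbolic geodesic $\ga'$ with endpoints $z,z'$ has diameter at most
an absolute constant times $\de_\Om(z,z')$. With \eqref{doubling} we get, for some $c>0$ and all subarcs $\ga'$ of $\ga$,
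\begin{equation} \label{GH}
 \ps_\si(\diam\ga') \le C\,\ps_{b\ka}(|z-z'|)^c.
\end{equation}
Let $\ep>0$. The right-hand side is at most $C_\ep|z-z'|^{2/\ep}$.
Consider $\nu_\ga(r)$ non-overlapping increments of size at least $r$.
The subarc between the initial points of any two of them has diameter at least $r$.
So these points are $c_\ep\ps_\si(r)^{\ep/2}$-separated, and since $\Om$ is bounded, $\nu_\ga(r) \le C_\ep'\ps_\si(r)^{-\ep}$.
Now Lemma \ref{count}, \eqref{GH} for $\ga' = \ga$, and \eqref{psi} give (ii).
\end{proof}

In general the diameter of curves does not decide, and neither does their length.

\begin{proposition} \label{example}
For each $s_0>1$ there is a bounded domain $\Om \subseteq \R^2$ with $\de_\Om(x,y) \le 2|x-y|$ such that:
\begin{enumerate}
\item[(a)] For $1<s<s_0$, all functions in $G^s(\Om)$ have extensions in $G^s(\R^2)$.
\item[(b)] For $s \ge s_0$, condition {\rm(i')} fails for every $s'$.
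\item[(c)] There are $x_i,y_i \in \Om$ with $|x_i-y_i| \to 0$ whose geodesic distance in $\Om$ tends to $\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\be := 1/(s_0-1)$ and $h_1 := 1/10$. Given $h_j$, put $N_j := \lceil\exp(h_j^{-\be})\rceil$.
Take the square grid of mesh $h_j$ and replace the middle fifth of each edge by a zigzag with $N_j$ teeth of height $h_j/5$,
pointing upwards or to the right. Call the resulting set $Z_j$. The zigzags are pairwise disjoint and meet no other edge.
Choose $h_{j+1} \le h_j/2$ so small that $U_j := \{z : d(z,Z_j) \le 5h_{j+1}\}$ meets the unit square in area at most $3^{-j}$ and
\begin{equation} \label{maze}
 \nu_\ga(h_j/10) \ge N_j \quad \text{ for every curve $\ga$ in $U_j$ with } \diam\ga \ge 2h_j.
\end{equation}
This is possible: a curve in a thin neighborhood of $Z_j$ that does not run through an entire zigzag stays within distance $0.7h_j$ of one vertex.
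Define
\[
 \Om := (0,1)^2 \cap \bigcup_{j \ge 1}\{z : d(z,Z_j)<h_{j+1}\}.
\]

Let $x \ne y$ in $\Om$ and take $j$ very large. Join $x$ and $y$ by segments to nearest vertices of the $j$-th grid,
and join these in $Z_j$ along one horizontal and one vertical grid line.
The resulting curve $\ga$ lies in $\Om$, has diameter at most $2|x-y|$, and has length at most $CN_j$.
It is uniformly $h_j/5$-close to a curve of length at most $3$.
Hence $\nu_\ga(r) \le 6/r$ for $r \ge h_j$, and $\nu_\ga(r) \le CN_j/r$ for $r<h_j$.
In both cases $\nu_\ga(r) \le Cr^{-1}\exp(r^{-\be})$, and Corollary \ref{gevrey} gives (a).

Now let $\ga$ be a curve in $\Om$ with $\diam\ga \ge 2h_i$ and $\nu_\ga(h_j/10)<N_j$ for all $j \ge i$.
We claim that $\ga$ lies in $U_1\cup\dots\cup U_{i-1}$. Put
\[
 A_m := \bigcup_{j \le m}\Big\{z : d(z,Z_j) \le h_{j+1} + 2\sum_{l>m}h_l\Big\}.
\]
The $j$-th set in this union is contained in $U_j$. By compactness, $\ga$ lies in $A_m$ for large $m$.
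Suppose that $\ga$ lies in $A_m$ with $m \ge i$. Each point $z$ of $\ga$ lies on a subarc of diameter $2h_m$.
By \eqref{maze} this subarc leaves $U_m$, so it meets one of the sets with $j<m$. Thus $z \in A_{m-1}$.
Descending induction proves the claim.

The closed set $U_1\cup\dots\cup U_{i-1}$ covers at most half of the square, and $\Om$ is dense in the square.
Choose $x_i \in \Om$ outside this set and $y_i \in \Om$ with $2h_i \le |x_i-y_i| \le 3h_i$.
By the claim, every curve $\ga$ in $\Om$ from $x_i$ to $y_i$ has $\nu_\ga(h_j/10) \ge N_j$ for some $j \ge i$.
Since $N_jh_j \to \infty$, this gives (c). If $s \ge s_0$, it also contradicts (ii') for $\ep = 10^{-\be}/2$ and large $i$, which gives (b).
\end{proof}

The obstruction in this example is that repeated shortcuts of a curve need not converge inside $\Om$.
In a compact set they do, and bounded turning becomes the exact condition.
For compact sets that satisfy Whitney's condition with exponent one, (b) below is classical.
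Statement (c) is the structure theorem with measures carried by the set; cf.\ \cite{Schwartz66,Komatsu73,ChungKim91}.

\begin{theorem} \label{compact}
Let $\si$ be a regular weight function and $E \subseteq \R^n$ compact. These conditions are equivalent:
\begin{enumerate}
\item[(a)] There is $c>0$ such that any two sufficiently close points $x \ne y$ of $E$ lie in a continuum $\Ga \subseteq E$ with
$\si^\star(\diam\Ga) \ge c\,\si^\star(|x-y|)$.
\item[(b)] The sup-norms $\|\cdot\|_{a\si,E}$, $a>0$, define the topology of the space $\cB^{(\si)}(E)$ of Whitney ultrajets.
\item[(c)] Every ultradistribution of class $(\si)$ with support in $E$ has the form $\sum_\al\p^\al\mu_\al$,
where the $\mu_\al$ are measures on $E$ with $\sum_\al W^{a\si}_{|\al|}\|\mu_\al\|<\infty$ for some $a>0$.
\end{enumerate}
\end{theorem}

For Gevrey weights, (a) reads $\diam\Ga \le C|x-y|$. The von Koch curve is an example, although it contains no rectifiable arc.

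\begin{proof}
By (E1) and the open mapping theorem, $\cB^{(\si)}(E)$ is the quotient of $\cB^{(\si)}(\R^n)$ by the functions that are flat on $E$.

(a) $\Rightarrow$ (b). We construct curves by successive refinement of chains, in the spirit of Tukia \cite{Tukia96}.
By (a) and \eqref{scales} there is $m$ such that, for large $j$, two points of $E$ at distance at most $r_{j+m}$
lie in a continuum in $E$ of diameter at most $r_j$.
Within it they are joined by a finite chain with steps at most $r_{j+m+1}$.
A shortest such chain has at most $Cr_{j+m+1}^{-n}$ points, since its non-consecutive points are more than $r_{j+m+1}$ apart.

Let $r_{J+m+1}<|x-y| \le r_{J+m}$ with $J$ large. Join $x$ and $y$ by such a chain, replace each step by a chain of the next generation, and so on.
The corresponding polygons converge uniformly to a curve $\ga$ in $E$ from $x$ to $y$.
For each $j \ge J$ it consists of at most $\prod_{i=J+1}^jCr_{i+m}^{-n}$ arcs of diameter at most $4r_j$.
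This product bounds $\nu_\ga(r)$ for $r>4r_j$. It is at most $e^{o(k_j)}$, uniformly in $J$, because $\log(1/r_i) = o(k_i)$.
On the other hand, $\ps_\si(r) \le e^{-k_{j-3}/2}$ for $r \le 4r_{j-1}$. So $\sup_r\nu_\ga(r)\ps_\si(r) \le C$.
For $a \ge 3$, Lemma \ref{count} gives $V_{a\si}(\ga) \le Ce^{-ak_{J-2}/6}$.
By \eqref{doubling} and \eqref{scales}, $\ps_{b\si}(|x-y|) \ge e^{-C_bk_J}$.
Hence for each $b$ there are $a \ge b$ and $C$ with $V_{a\si}(\ga) \le C\ps_{b\si}(|x-y|)$.

Let $f \in \cB^{(\si)}(\R^n)$ with $\|f\|_{a'\si,E} \le 1$.
If $a' \ge 2La$ is large enough, independently of $f$, then (E1) for a singleton and the open mapping theorem provide
$g_x \in \cB^{(\si)}(\R^n)$ with the jet of $f$ at $x \in E$ and $\|g_x\|_{2La\si,\R^n} \le C$.
Proposition \ref{upper} for $a\si$, applied to $\p^\al(f-g_x)$ along $\ga$, yields \eqref{flatder} on $E$ with $\si$ in place of $\ka$;
for distant points that estimate is trivial. As before we get \eqref{whitney}.
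In view of \eqref{W}, each norm of $\cB^{(\si)}(E)$ is thus dominated by a sup-norm.

(b) $\Rightarrow$ (a). There are $a,C>0$ such that each $f \in \cB^{(\si)}(\R^n)$ has the same jet on $E$ as some $F$ with
$\|F\|_{\si,\R^n} \le C\|f\|_{a\si,E}$. We use the scales and the partitions of unity that belong to $a\si$.
Let $\Ga$ be the connected component of $y$ in $E' := E\cap\ol B(y,r_j)$ and suppose that $x \in E\setminus\Ga$.
Then some relatively open and closed subset $E_1$ of $E'$ contains $y$ but not $x$.
Choose $h \in \cB^{(\si)}(\R^n)$ equal to $1$ near $E_1$ and to $0$ near $\{x\}\cup(E'\setminus E_1)$.
Let $f$ be the product of $h$ with the sum of all $\vh_Q$ with $y \in Q \in \cQ_j$.
Then $f$ is flat at $x$, $f(y) = 1$, and $\|f\|_{a\si,E} \le 2^ne^{B_1k_j}$.
Apply Lemma \ref{flat} to $F$ with $\om = \si$, where $\ka \ge \si$. Together with \eqref{doubling} it gives $\si^\star(|x-y|) \le C'k_j$.

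Given close points $x \ne y$, let $j$ be maximal with $C'k_j<\si^\star(|x-y|)$. Then $x \in \Ga$.
By \eqref{doubling} and \eqref{scales}, $\si^\star(\diam\Ga) \ge \si^\star(2r_j) \ge c'k_j \ge c\,\si^\star(|x-y|)$.

(b) $\Rightarrow$ (c). Let $T$ be supported in $E$, with $|T(g)| \le C\|g\|_{a\si,\R^n}$.
We first check that $T(g) = 0$ if $g \in \cB^{(\si)}(\R^n)$ is flat on $E$.
Choose $a'$ with $2^kW^{a'\si}_k \le CW^{a\si}_k$ and use the partitions of unity that belong to $a'\si$.
The sum $\chi_j$ of all $\vh_Q$ with $Q \in \cQ_j$ meeting $E$ equals $1$ near $E$.
On its support, $|\p^\al g| \le C_bW^{a'\si}_{|\al|}\ps_{b\si}(r_j)$ for every $b$, by Lemma \ref{flat} and \eqref{W}.
By the Leibniz rule, $|T(g)| = |T(\chi_jg)| \le C_b'e^{B_1k_j}\ps_{b\si}(r_j)$, and this tends to $0$ if $b$ is large.

So $T$ is a continuous functional on $\cB^{(\si)}(E)$, and (b) gives $|T(g)| \le C\|g\|_{a\si,E}$ for some $a$.
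The function $(\al,z) \mapsto \p^\al g(z)/W^{a\si}_{|\al|}$ lies in $C_0(\N^n\times E)$.
The theorems of Hahn--Banach and Riesz now yield (c).

(c) $\Rightarrow$ (b). Each continuous functional on $\cB^{(\si)}(E)$ defines an ultradistribution supported in $E$.
By (c) it is continuous with respect to a sup-norm. Two metrizable locally convex topologies with the same dual coincide.
\end{proof}

\appendix

\section{Weight functions and ultrajets}

A \emph{weight function} is a continuous increasing $\ta : [0,\infty) \to [0,\infty)$ with $\ta(0) = 0$ such that $\ta\circ\exp$ is convex and,
as $t \to \infty$, $\ta(2t) = O(\ta(t))$, $\ta(t) = O(t)$, and $\log t = o(\ta(t))$.
It is \emph{non-quasianalytic} if $\ka_\ta(t) := \int_1^\infty\ta(tu)u^{-2}\,du$ is finite.
In that case $\ka_\ta \ge \ta$ is a concave weight function with $\ka_\ta(t) = o(t)$; see \cite{RS1}.
It is \emph{strong} if moreover $\ka_\ta(t) = O(\ta(t))$.
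By \cite[Proposition 1.3]{MT88}, a strong $\ta$ is equivalent to a concave weight function, so that Theorem \ref{main} includes the case without loss,
and it satisfies $\limsup_{t \to \infty}\ta(Kt)/\ta(t)<K$ for some $K>1$. Iteration of the last inequality gives \eqref{strong}.

For $X \subseteq \R^n$ and a function or a jet $f$ we write
\begin{equation} \label{norm}
 W^\ta_k := \sup_{t \ge 0}t^ke^{-\ta(t)}, \qquad
 \|f\|_{\ta,X} := \sup_{x \in X,\,\al \in \N^n}\frac{|\p^\al f(x)|}{W^\ta_{|\al|}}.
\end{equation}
Up to finitely many terms of each sequence, $\{W^{\ta/\xi}\}_{\xi>0}$ is the weight matrix associated with $\ta$ in \cite{RS1,RS2}. We have
\begin{equation} \label{W}
 W^\ta_jW^\ta_k \le W^\ta_{j+k}, \qquad W^{2\ta}_{j+k} \le W^\ta_jW^\ta_k, \qquad \rh^kW^{H\ta}_k \le CW^\ta_k,
\end{equation}
where $\rh \ge 1$ is arbitrary and $H,C$ depend on $\rh$ and $\ta$.
For open $\Om$, the Roumieu class $\cB^{\{\ta\}}(\Om)$ consists of the $f \in C^\infty(\Om)$ with $\|f\|_{a\ta,\Om}<\infty$ for some $a>0$.
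For the Beurling class $\cB^{(\ta)}(\Om)$ this is required for all $a>0$.
Ultradistributions of class $(\ta)$ are the continuous functionals on the test functions of Beurling type.

For a jet $F = (F^\al)$ on a compact set $E$ put
$(R^p_xF)^\al(y) := F^\al(y) - \sum_{|\be| \le p-|\al|}F^{\al+\be}(x)(y-x)^\be/\be!$.
Consider the estimates
\[
 |F^\al(x)| \le C\rh^{|\al|}W^{a\ta}_{|\al|}, \qquad
 |(R^p_xF)^\al(y)| \le C\rh^{p+1}W^{a\ta}_{p+1}\frac{|x-y|^{p+1-|\al|}}{(p+1-|\al|)!}
\]
for all $x,y \in E$, $p \in \N$, and $|\al| \le p$.
The jet is a \emph{Whitney ultrajet} in $\cB^{\{\ta\}}(E)$ if they hold for some $a,\rh,C>0$.
It belongs to the Fr\'echet space $\cB^{(\ta)}(E)$ if they hold with $\rh = 1$ for every $a>0$; the best constants $C$ are the defining norms.
We used the following two theorems.
\begin{itemize}
\item[(E1)] \cite{BBMT91} If $\si$ is strong and $E$ is compact, then every jet in $\cB^{\{\si\}}(E)$ has an extension in $\cB^{\{\si\}}(\R^n)$,
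and every jet in $\cB^{(\si)}(E)$ has an extension in $\cB^{(\si)}(\R^n)$.
\item[(E2)] \cite[Theorem 1]{RS2} If $\om$ is non-quasianalytic and concave and $E$ is compact,
then every jet in $\cB^{\{\ka_\om\}}(E)$ has an extension in $\cB^{\{\om\}}(\R^n)$.
\end{itemize}

\end{document}
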